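\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\ndinv}{\mathsf{ndinv}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\PF}{\mathsf{PF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The new dinv by swapping letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DI} D'Adderio and Iraci proved that the recursively defined statistic \emph{ndinv} of Duane, Garsia and Zabrocki \cite{DGZ} is the image of the usual dinv under a composite of two bijections involving parallelogram polyominoes. We give a simpler proof of their theorem, including the statements on the area and on the compositions. On Dyck words the composite interleaves two sequences of letters, and the map that defines the ndinv swaps adjacent letters. This reduces the main step to a table with four lines, and it shows along the way that the composite is bijective.
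\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Haglund} Haglund settled the two part case of the shuffle conjecture of \cite{HHLRU}, which concerns parking functions with cars of two sizes. Following the compositional conjectures of Haglund, Morse and Zabrocki \cite{HMZ}, Duane, Garsia and Zabrocki \cite{DGZ} refined this result according to the returns of the big cars to the main diagonal. Their refinement fails for the usual dinv, so they replaced it with a statistic \emph{ndinv}, defined by iterating a map $\Phi$ that removes one car at a time. A non-recursive description was then found by Hicks and Kim \cite{HK}.

In \cite[Theorem~5.1]{DI} D'Adderio and Iraci explained the ndinv: it is the usual dinv, read on a family of partially labelled Dyck paths of the kind that occur in the generalized Delta conjecture \cite{HRW}. The correspondence is a composite $\psi\circ\eta^{-1}$ of two bijections adapted from \cite{DIpoly}, with polyominoes as the intermediate objects. The proof in \cite{DI}, the only one we know of, carries $\Phi$ backwards through both bijections. Its main step is geometric: a part of the polyomino is compressed, and one follows the effect on the letters of the area word and on the order in which they are read, using a further correspondence from \cite{ADDHL}.

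In this note we replace that step with a computation on words. The composite turns out to be the map
\[
D\longmapsto(\text{letter before the first }E)(\text{letter after the first }N)(\text{letter before the second }E)\cdots
\]
on Dyck words. Enclosing $D$ between an $N$ and an $E$ shifts the two interleaved sequences against each other, which swaps adjacent letters of the image. Inspecting the four pairs $NN$, $NE$, $EN$, $EE$ shows that $\Phi$ undoes this swap, and the theorem follows by induction. Polyominoes are needed only once, to recognize our map as $\psi\circ\eta^{-1}$, and no result from the literature is used in the proofs.

Several ingredients are not new. The plan of matching $\Phi$ with the rotation $NAEB\mapsto BA$ is that of \cite{DI}, and the behaviour of the dinv under this rotation is standard (cf.\ \cite{Zabrocki}). Reading the two paths of a polyomino alternately goes back to Delest and Viennot \cite{DV}, and the relation with the area word is in \cite[Section~3]{ADDHL}; the proof of Lemma~\ref{lem:identify} contains a direct verification of the version we need. Osborn \cite{Osborn} also used the letters in odd and in even position to build a bijection of Dyck paths that relates parity of heights to peaks. Our contribution is the description of $\Phi$ as a swap and the proof that results from it. The results of \cite{DI} on the ``$ehh$'' case of the shuffle conjecture are independent of this theorem, and we do not discuss them.

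\medskip

Section~2 introduces the three families of objects. In Section~3 we recall the ndinv, study the interleaving map, and prove the theorem (Theorem~\ref{thm:main}).

\section{Combinatorial definitions}

\subsection{Dyck paths}

We write lattice paths as words in the letters $N$ and $E$. The \emph{height} of a word is its number of $N$'s minus its number of $E$'s, and a letter \emph{starts at height} $h$ if the prefix before it has height $h$. A \emph{Dyck word} of size $s$ is a word of length $2s$ and height $0$ with no prefix of negative height. It is \emph{primitive} if it is nonempty and all its nonempty proper prefixes have positive height. A Dyck word factors uniquely into primitive ones, its \emph{components}. If it is nonempty, it can be written uniquely as $NAEB$ with $A$ and $B$ Dyck words, and $NAE$ is the first component.

We number the $N$'s of a Dyck word from $0$, and we do the same for the $E$'s. The $N$ numbered $i$ is called \emph{row} $i$, and $a_i$ denotes the height at which it starts. A row is a \emph{rise} if it directly follows an $N$, and a \emph{valley} otherwise. Thus the valleys, row $0$ included, are the first letters of the maximal runs of $N$'s. The \emph{reading order} lists the rows by increasing $a_i$, breaking ties by increasing $i$.

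\begin{definition}
A \emph{Catalan partially labelled Dyck path} is a Dyck word in which the valleys have label $0$, while the rises are decorated and have labels $1,2,\dots$ in reading order. We denote by $\Cat(m,n)$ the set of those with $m+1$ valleys and $n$ rises.
\end{definition}

Labels and decorations are determined by the word, so we identify such a path with its word. Let $l_i$ be the label of row $i$.

\begin{definition}
The \emph{area} of $D\in\Cat(m,n)$ is the sum of the $a_i$ over the undecorated rows, that is, over the valleys. Its \emph{dinv} is the number of pairs $i<j$ such that either $a_i=a_j$ and $l_i<l_j$, or $a_i=a_j+1$ and $l_i>l_j$. Its \emph{zero composition} lists the numbers of valleys of its components.
\end{definition}

\subsection{Polyominoes}

\begin{definition}
A \emph{reduced polyomino} of size $m\times n$ consists of a red and a green lattice path from $(0,0)$ to $(m,n)$, the red one weakly above the green one. Both are preceded by a horizontal \emph{ghost step} from $(-1,0)$ to $(0,0)$. We number the steps of each path from $0$, so that step $t$ ends on the line $x+y=t$.
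\end{definition}

The \emph{area word} is obtained as follows. If the green step $t$ is horizontal, we draw the line $x+y=t$ and give the step the letter $a$, where $a$ is the number of squares of the polyomino that this line crosses. The squares crossed by no drawn line get a dot. A vertical red step gets the letter $\bar a$, where $a$ is the number of dots in its horizontal strip. The letters are read by increasing $t$, red before green.

\subsection{Two car parking functions}

\begin{definition}
A \emph{two car parking function} is a sequence of \emph{dominoes} $[\ell,a]$, with $\ell\in\{1,2\}$ and $a\in\mathbb N$, that starts with $[2,0]$ (the \emph{ghost car}) and in which consecutive dominoes $[\ell,a][\ell',a']$ satisfy
\begin{equation}\label{eq:pf}
a'\le a,\qquad\text{or}\qquad a'=a+1\ \text{ and }\ \ell<\ell'.
\end{equation}
Dominoes with $\ell=2$ are \emph{big cars}, and the others are \emph{small cars}. We denote by $\PF^2(m,n)$ the set of these sequences with $m+1$ big cars and $n$ small cars. The \emph{area} is the sum of the entries $a$. Cutting the sequence before each $[2,0]$ divides it into \emph{sections}, and the \emph{big car composition} lists the numbers of big cars of the sections.
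\end{definition}

As in \cite{DI}, we identify these objects with the \emph{two shuffle} parking functions of \cite{DGZ}, by recording only whether each car is small or big.

Given a Dyck word $W$, let $\pi(W)$ be the sequence obtained by reading its $N$'s from left to right and writing
\[
[2,a]\ \text{ for an $N$ that starts at height $2a$},\qquad [1,a]\ \text{ for an $N$ that starts at height $2a+1$}.
\]
In terms of the heights $h=2a+2-\ell$, condition \eqref{eq:pf} says $h'\le h+1$. So $\pi$ is a bijection from nonempty Dyck words to two car parking functions, and it sends components to sections.

We allow the empty word and the empty sequence as trivial objects, with all statistics equal to $0$.

\section{The new dinv}

\subsection{Definition of the ndinv}

Let $P$ be a two car parking function with $k$ sections.

\begin{definition}[\cite{DGZ}]\label{def:ndinv}
If the first section of $P$ is just $[2,0]$, then $\Phi(P)$ is obtained by deleting it, and
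\[\ndinv(P)=\ndinv(\Phi(P)).\]
Otherwise the first section has the form $[2,0][1,0]S$. In $S$, replace each $[2,a]$ by $[2,a-1]$, and then each adjacent pair $[2,a-1][1,a]$ by $[1,a-1][2,a]$; call the result $S'$. Then $\Phi(P)$ consists of the other sections of $P$ followed by $[2,0]S'$, and
\[\ndinv(P)=k-1+\ndinv(\Phi(P)).\]
\end{definition}

\begin{remark}
The summary of this definition in Section~5.1 of the March 2019 preprint of \cite{DI}, where the statistic is called newdinv, has some slips. It misprints the adjacent pair, leaves out the move to the end, and adds $k-1$ in both cases. The rules above are the ones used in the case analysis in the proof of \cite[Theorem~5.1]{DI}. They agree with the recursion of \cite[Theorem~1.1]{DGZ}, where the factor $q^{k-1}$ occurs only in the term that removes a small car. The two cases must be distinguished: $NENE$ has dinv $0$, and it corresponds to $[2,0][2,0]$, for which $k=2$.
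\end{remark}

\subsection{Interleaving and swapping}

\begin{definition}
Let $D$ be a Dyck word of size $s$. Let $p_t$ be the letter that precedes the $E$ numbered $t$, and let $f_t$ be the letter that follows the $N$ numbered $t$. We set
\[
\theta(D)=p_0f_0\,p_1f_1\cdots p_{s-1}f_{s-1}.
\]
We also set $\lambda(\varnothing)=NE$ and, for letters $x_j,y_j$,
\[
\lambda\bigl(N\,(x_1y_1)\cdots(x_ry_r)\,E\bigr)=NN\,(y_1x_1)\cdots(y_rx_r)\,EE.
\]
\end{definition}

\begin{lemma}\label{lem:theta}
The map $\lambda$ is a bijection from Dyck words to primitive Dyck words. For all Dyck words $A$ and $B$,
\begin{equation}\label{eq:theta}
\theta(AB)=\theta(A)\theta(B)\qquad\text{and}\qquad\theta(NAE)=\lambda(\theta(A)).
\end{equation}
Hence $\theta$ is a size-preserving bijection on Dyck words that sends components to components.
\end{lemma}

\begin{proof}
Let $h_j$ be the height of $x_1y_1\cdots x_jy_j$. It is even, and it is not affected by the swaps. The word $Nx_1y_1\cdots x_ry_rE$ is a Dyck word if and only if all $h_j\ge0$ and $h_r=0$. The same condition says that $NNy_1x_1\cdots y_rx_rEE$ is a primitive Dyck word. This proves the first claim.

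The first identity holds because nonempty Dyck words begin with $N$ and end with $E$. The second is clear for $A=\varnothing$. Otherwise, passing from $A$ to $NAE$ appends an $E$ to the sequence $(p_t)$ and prepends an $N$ to the sequence $(f_t)$. Since $p_0=N$ and $f_{s-1}=E$, we get
\[
\theta(A)=N\,(f_0p_1)\cdots(f_{s-2}p_{s-1})\,E,\qquad
\theta(NAE)=NN\,(p_1f_0)\cdots(p_{s-1}f_{s-2})\,EE,
\]
as required. The last claim follows from $\theta(NAEB)=\lambda(\theta(A))\,\theta(B)$ by induction on the size.
\end{proof}

\begin{lemma}\label{lem:phi}
For all Dyck words $U$ and $V$ we have $\Phi\bigl(\pi(\lambda(U)V)\bigr)=\pi(VU)$.
\end{lemma}

\begin{proof}
The first section is $\pi(\lambda(U))$. If $U$ is empty, this is $[2,0]$, and $\Phi$ deletes it. Otherwise, the initial $NN$ of $\lambda(U)$ gives $[2,0][1,0]$, and the initial $N$ of $U$ gives $[2,0]$. All other dominoes come from the pairs. A pair that starts at height $2a+2$ in $\lambda(U)$ starts, swapped, at height $2a+1$ in $U$, so the contributions are as follows.
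\[
\begin{array}{cc|cc}
\text{pair in }\lambda(U)&\text{dominoes}&\text{pair in }U&\text{dominoes}\\ \hline
NN&[2,a+1][1,a+1]&NN&[1,a][2,a+1]\\
NE&[2,a+1]&EN&[2,a]\\
EN&[1,a]&NE&[1,a]\\
EE&\text{none}&EE&\text{none}
\end{array}
\]
Adjacent dominoes $[2,b][1,b]$ can only come from consecutive letters $NN$ starting at an even height, so in $S$ they arise only from the first line. The table is therefore exactly the rule $S\mapsto S'$ of Definition~\ref{def:ndinv}, and $[2,0]S'=\pi(U)$.
\end{proof}

\subsection{The map through polyominoes}

We recall the two maps of \cite[Section~5.2]{DI}. For $D\in\Cat(m,n)$, the red step $t$ of the polyomino $\eta^{-1}(D)$ is horizontal if row $t$ is a valley, and vertical if it is a rise. For each valley $t$ there is a horizontal green step $a_t$ units below the red step $t$, and the green path is completed with vertical steps. The map $\psi$ takes the area word of a polyomino and replaces each $a$ by $[2,a]$ and each $\bar a$ by $[1,a]$.

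\begin{lemma}\label{lem:identify}
We have $\psi\circ\eta^{-1}=\pi\circ\theta$.
\end{lemma}

\begin{proof}
For $t\ge1$, the red step $t$ is vertical if and only if $f_{t-1}=N$. The green step below the red step of a valley $t$ has number $t-a_t$. This is the number of $E$'s before that valley, so it is the number given to the $E$ that follows its run of $N$'s. Hence the green step $t$ is horizontal if and only if $p_t=N$. The lettered steps thus correspond to the $N$'s of $\theta(D)$, in the same order, and it remains to compare the letters with the heights.

Let $d_t$ be the difference between the ordinates of the red and the green path after step $t$. This is also the number of squares crossed by $x+y=t$. We have $d_0=0$, and $2(d_t-d_{t-1})$ is the height of $f_{t-1}p_t$. So the prefix of $\theta(D)$ ending with $p_t$ has height $2d_t+1$.

A horizontal green step $t$ has letter $d_t$, and $p_t=N$ starts at height $2d_t$, as required.

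Now take a vertical red step $t$, and let $u\ge t$ be the number of the vertical green step in the same strip. The squares of the strip are crossed by the lines $x+y=t,\dots,u-1$, so the dots correspond to the vertical ones among the green steps $t,\dots,u-1$. These raise the green path to the ordinate that the red path has after step $t-1$, so there are $d_{t-1}$ of them. The letter is therefore $\overline{d_{t-1}}$, and $f_{t-1}=N$ starts at height $2d_{t-1}+1$, as required.
\end{proof}

\subsection{Relation with the dinv}

\begin{theorem}[{\cite[Theorem~5.1]{DI}}]\label{thm:main}
For all $m,n\ge0$, the map $\psi\circ\eta^{-1}$ is a bijection from $\Cat(m,n)$ to $\PF^2(m,n)$. If it sends $D$ to $P$, then
\[
\ndinv(P)=\dinv(D),\qquad \area(P)=\area(D),
\]
and the big car composition of $P$ is the zero composition of $D$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:theta} and~\ref{lem:identify}, the map is $\pi\circ\theta$, a size-preserving bijection from nonempty Dyck words to two car parking functions that sends components to sections. The letters of $\theta(D)$ that start at even height are the $p_t$, so big cars correspond to letters $p_t=N$, that is, to maximal runs of $N$'s in $D$. Each component therefore has as many valleys as its section has big cars. This gives the bijection $\Cat(m,n)\to\PF^2(m,n)$ and the equality of the two compositions. Call this composition $(\alpha_1,\dots,\alpha_k)$.

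For the statistics we use induction on the size. Write $D=NAEB$ and $D'=BA$. By \eqref{eq:theta} and Lemma~\ref{lem:phi},
\[
\Phi(P)=\Phi\bigl(\pi(\lambda(\theta(A))\,\theta(B))\bigr)=\pi\bigl(\theta(B)\theta(A)\bigr)=\pi(\theta(D')).
\]
So it suffices to check that the statistics change by the same amounts from $D$ to $D'$ and from $P$ to $\Phi(P)$. We identify the rows of $D$ other than row $0$ with the rows of $D'$. They keep their type, with one exception: if $A\ne\varnothing$, then row $1$ of $D$ is a rise and becomes a valley of height $0$.

\emph{Area.} From $D$ to $D'$, the $\alpha_1-1$ valleys of $D$ that lie in $A$ go down by one, and the valleys in $B$ keep their height. From $P$ to $\Phi(P)$, the $\alpha_1-1$ big cars of $S$ go down by one, and the other operations preserve the area. Both areas drop by $\alpha_1-1$.

\emph{Dinv.} Say that row $i$ \emph{attacks} row $j$ if either $j>i$ and $a_j=a_i$, or $j<i$ and $a_j=a_i+1$. The dinv counts the pairs in which $i$ attacks $j$ and $l_i<l_j$. An attacked row comes later in reading order than its attacker, so this inequality holds exactly when $j$ is a rise. Hence \emph{the dinv is the number of attacks on rises}.

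Row $0$ is not a rise and attacks no rise. Among the other rows, the attacks are the same in $D$ and in $D'$. This is clear for two rows of $A$ and for two rows of $B$. If row $i$ has height $b$ in the word $A$ and row $j$ has height $c$ in the word $B$, then in both paths $i$ attacks $j$ exactly when $c=b+1$, and $j$ attacks $i$ exactly when $c=b$.

So the dinv does not change if $A=\varnothing$. If $A\neq\varnothing$, we lose just the attacks on row $1$ of $D$, which come from the $k-1$ rows of height $0$ in $B$. Since $A=\varnothing$ exactly when the first section of $P$ is $[2,0]$, this is the recursion of Definition~\ref{def:ndinv}.
\end{proof}

\begin{example}
Take $A=NNNENEEENE$, $B=NE$ and $D=NAEB$. Then
\[
\theta(A)=N\,(NN)(NE)(EE)(EN)\,E,\qquad \theta(D)=NN\,(NN)(EN)(EE)(NE)\,EE\;NE,
\]
so all four lines of the table occur. We get
\begin{align*}
P&=[2,0][1,0][2,1][1,1][1,1][2,1][2,0],\\
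\Phi(P)&=[2,0][2,0][1,0][2,1][1,1][2,0]=\pi(\theta(BA)).
\end{align*}
Both $D$ and $P$ have area $4$ and composition $(3,1)$. The rows of $D$ start at heights $0,1,2,3,3,1,0$. The rises are rows $1,2,3$, and the attacks on them are $6\to1$ and $5\to2$, so $\dinv(D)=2$. When $\Phi$ is iterated on $P$, the three small cars are removed from sequences with $2$, $2$ and $1$ sections, so $\ndinv(P)=1+1+0=2$.
\end{example}

\end{document}
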